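\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\score}{\mathrm{score}}
\newcommand{\wins}{\mathrel{\triangleright}}

\title{Voting with Overlapping Alliances:\\ When the Spoiler Effect Can Be Avoided}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study elections with ranked ballots in which candidates belong to alliances that may overlap in any way. A member of an alliance is a \emph{spoiler} if the alliance loses but would have won without that member. Spoilers were known to be avoidable when alliances are disjoint or nested. We determine exactly when they are avoidable: an anonymous, Pareto-efficient rule without spoilers exists for every number of voters if and only if the alliances are intervals of a single left-to-right axis. The voters' preferences are unrestricted.

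When there is such an axis, we give polynomial-time, monotone extensions of Plurality and Maximin that have no spoilers and are independent of similar allies. The extension of Maximin is Condorcet-consistent. When there is no axis, every efficient rule that has no spoilers and is independent of similar allies has a dictator on part of the alliance system, and on all of it if the system is irreducible. The characterization also holds for committees of every size.
\end{abstract}

\section{Introduction}

The town of Crosswick is electing a mayor. Its candidates run with the backing of civic groups, and one candidate may be backed by several. The Cyclists back Ann and Ben, the Tenants back Ben and Cleo, and the Shopkeepers back Cleo and Ann. The ballots are as follows:
\begin{align*}
40\%:&\quad \text{Ann}\succ\text{Ben}\succ\text{Cleo}\\
35\%:&\quad \text{Ben}\succ\text{Cleo}\succ\text{Ann}\\
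25\%:&\quad \text{Cleo}\succ\text{Ann}\succ\text{Ben}
\end{align*}
Plurality elects Ann, and the Tenants protest. Had Ben stayed out, Cleo would have defeated Ann by $60:40$, so their second candidate cost them the election.

The town council looks for a better rule, but every outcome leaves one group with the same complaint. If Ben is elected, the Shopkeepers point out that Ann alone would have defeated him by $65:35$. If Cleo is elected, the Cyclists point out that Ben alone would have defeated her by $75:25$.

Without the Shopkeepers the council could elect Ben, and neither remaining group could object. So overlaps are not always fatal, and the council might blame the cycle formed by the three groups. This is not the whole explanation either. Suppose that each group backs a candidate of its own, together with one popular former mayor. This pattern has no cycle, and yet, as we will see, no anonymous and efficient rule protects all three groups in every election.

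Which patterns of alliances can be protected from spoilers?

\subsection{Our Contribution}

Pierczyński and Szufa~\cite{PS} introduced voting rules that take alliances into account, together with the axiom of \emph{ally-no-harm}, which forbids spoilers. They constructed such rules for disjoint and for nested alliances, and left arbitrary overlaps and multiwinner elections open. We give a complete characterization (Theorem~\ref{thm:main}): the systems that can be protected are the \emph{one-dimensional} ones, in which all alliances are intervals of one axis. No assumption relates the voters' rankings to this axis.

In Section~\ref{sec:impossible} we prove two impossibility theorems for all other systems. The first uses only ally-no-harm, efficiency and anonymity, and holds for every even number of voters. The second holds for any number of voters. It shows that ally-no-harm, efficiency and \emph{independence of similar allies}, another axiom from~\cite{PS}, force a dictator.

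In Section~\ref{sec:rules} we present two rules for one-dimensional systems, extending Plurality and Maximin. As a consequence, we obtain a Condorcet-consistent rule under which candidates with single-peaked preferences never gain by withdrawing, whatever the voters' preferences are.

In Section~\ref{sec:discussion} we discuss the assumptions and extend the characterization to committees, where the positive result also guarantees proportional representation of alliances.

\subsection{Related Work}

The closest work is~\cite{PS}. Our alliance axioms are its axioms for nested alliances, applied to arbitrary families. We also borrow its idea of scoring a candidate against non-allies only.

Impossibility results about spoilers go back to Arrow~\cite{Arrow}. Dutta, Jackson and Le~Breton~\cite{DJL} showed that a unanimous rule that is unaffected by the withdrawal of losing candidates must be dictatorial. In our terms, they ask that every pair of candidates be protected, and the Crosswick cycle is a small instance of their phenomenon. Our results locate the boundary between this impossibility and the possibility found in~\cite{PS}. Candidacy with single-peaked \emph{voters} has been studied by Samejima~\cite{Samejima} and by Brill and Conitzer~\cite{BC}.

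Another line of work infers similarity from the ballots. It includes independence of clones~\cite{Tideman}, the structure of clone sets~\cite{EFS}, and the recent, mostly negative, results on approximate clones~\cite{Delemazure}. Holliday and Pacuit~\cite{HP} study a weaker notion of spoiler that involves no alliances.

One dimension also plays a special role in strategyproof voting~\cite{Moulin,NP}, where it restricts the voters. Once an axis is given, the classical median of the voters' top choices already satisfies ally-no-harm. On unrestricted ballots, however, it is not Condorcet-consistent and extends neither Plurality nor Maximin. Our rules instead process sets of candidates from the strongest to the weakest, an idea taken from Woodall's descending-coalitions methods~\cite{Woodall}. The external results that we use are Arrow's theorem and two facts about consecutive arrangements~\cite{Tucker,BL}.

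\section{Preliminaries}

An \emph{alliance system} consists of a finite set $T$ of \emph{types} and a family $\mathcal A$ of nonempty subsets of $T$, called \emph{alliances}. A type is a pattern of affiliations, such as ``backed by the Cyclists and the Tenants''. Every potential candidate has a type, and there are infinitely many potential candidates of each type. Thus, as in~\cite{PS}, alliances may field any number of candidates. A candidate is a \emph{member} of a set $B\subseteq T$ if the candidate's type lies in $B$.

Let $V=\{1,\dots,n\}$ be the set of voters. An \emph{election} $E$ consists of a finite nonempty set of candidates and a strict ranking of them for each voter. We write $E-c$ for the election obtained by deleting candidate $c$. A \emph{rule} $f$ for the system returns one candidate $f(E)$ from each election. It may use the names and types of the candidates. A set $B\subseteq T$ \emph{wins} if $f(E)$ is a member of $B$, and \emph{loses} otherwise.

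We write $N(x,y)$ for the set of voters who prefer $x$ to $y$, and say that $x$ \emph{dominates} $y$ if $N(x,y)=V$. Two sets \emph{cross} if they intersect and neither contains the other.

\subsection{Standard Axioms of Voting}

\begin{description}
\item[Anonymity.] Permuting the voters does not change the winner.
\item[Efficiency.] A dominated candidate is never elected.
\item[Monotonicity.] The winner still wins after being raised in some rankings, with the order of the other candidates unchanged.
\item[Majority consistency.] A candidate ranked first by more than $n/2$ voters is elected.
\item[Condorcet consistency.] A candidate $x$ with $|N(x,y)|>n/2$ for all $y\ne x$ is elected.
\end{description}
A voter $d$ is a \emph{dictator on} $D\subseteq T$ if, in every election among members of $D$, the winner has the same type as the top choice of $d$.

\subsection{Standard Voting Rules}

Let $x$ be a candidate and $O$ a set of other candidates. The Plurality and Maximin scores of $x$ \emph{against} $O$ are, respectively,
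\[
\score(x,O)=\Bigl|\bigcap_{y\in O}N(x,y)\Bigr|
\qquad\text{and}\qquad
\score(x,O)=\min_{y\in O}|N(x,y)|.
\]
Both equal $n$ if $O=\emptyset$. The standard rules maximize the score against all other candidates. Both scores have the following property, where primes refer to a second election with the same voters.

\begin{observation}\label{obs:score}
If for every $y'\in O'$ there is a $y\in O$ with $N(x,y)\subseteq N'(x',y')$, then $\score(x,O)\le\score'(x',O')$.
\end{observation}

\section{Axioms of Voting with Overlapping Alliances}

\subsection{Basic Axioms}

The first axiom says that there are no spoilers.

\begin{definition}[Ally-no-harm]
For every alliance $A$ and every member $c$ of $A$, if $A$ wins in $E-c$, then $A$ wins in $E$.
\end{definition}

The second says that an alliance cannot affect the result by duplicating a candidate. Two members of $A$ are \emph{similar with respect to $A$} if no voter ranks a non-member between them.

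\begin{definition}[Independence of similar allies]
Let $c,c'$ be distinct candidates of $E$ that are similar with respect to an alliance $A$. If $A$ wins in $E$, then it wins in $E-c$. If $A$ loses in $E$, then $f(E-c)=f(E)$.
\end{definition}

\begin{definition}[Alliance monotonicity]
A winning alliance still wins after one of its members is raised in some rankings, with the order of the other candidates unchanged.
\end{definition}

A fourth axiom from~\cite{PS}, resistance to alliance-splitting, is too strong for overlapping alliances; see Example~\ref{ex:split}.

\subsection{One-Dimensional Systems}

\begin{definition}
An \emph{axis} is a linear order of $T$ in which every alliance is an interval. A system is \emph{one-dimensional} if it has an axis.
\end{definition}

Disjoint and nested families are one-dimensional. So are overlapping coalitions of neighboring parties, such as the left, the center-left and a broad center. An axis can be found in linear time if one exists~\cite{BL}.

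A \emph{chain} from type $s$ to type $t$ is a sequence of alliances in which the first contains $s$, the last contains $t$, and consecutive ones intersect. It \emph{avoids} a type if none of its alliances contains that type. Three distinct types form an \emph{asteroidal triple} if every two of them are joined by a chain avoiding the third. Both three-group patterns from the introduction contain such a triple.

\begin{theorem}[Tucker~\cite{Tucker}]\label{thm:tucker}
A system is one-dimensional if and only if it has no asteroidal triple.
\end{theorem}

We can now state our main result.

\begin{theorem}\label{thm:main}
For every alliance system, the following are equivalent.
\begin{enumerate}
\item[(1)] The system is one-dimensional.
\item[(2)] For some even $n$, there is an anonymous and efficient rule satisfying ally-no-harm.
\item[(3)] For some $n$, there is an efficient rule satisfying ally-no-harm and independence of similar allies under which no set of three types has a dictator.
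\item[(4)] For every $n$, there is an anonymous, efficient, monotone and Condorcet-consistent rule satisfying ally-no-harm, independence of similar allies and alliance monotonicity.
\end{enumerate}
\end{theorem}

Taking $n=2$ shows that (4) implies (2) and (3). By Theorem~\ref{thm:tucker}, the implications (2)$\Rightarrow$(1) and (3)$\Rightarrow$(1) follow from Theorems~\ref{thm:pure} and~\ref{thm:dictator} below. The implication (1)$\Rightarrow$(4) follows from Theorem~\ref{thm:rule}.

\section{Systems That Cannot Be Protected}\label{sec:impossible}

\subsection{Ally-No-Harm Alone}

\begin{theorem}\label{thm:pure}
If the system has an asteroidal triple and $n$ is even, then no anonymous and efficient rule satisfies ally-no-harm.
\end{theorem}

The difficulty is that ally-no-harm works in one direction only. It lets us add candidates next to the winner, but it gives no way to remove them and keep the winner. We therefore grow two elections into the \emph{same} large election, in such a way that they force different winners.

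Suppose that $f$ is a rule as in the theorem, and split the voters into two equal halves. Let $X$ and $Y$ be disjoint nonempty lists of candidates. We denote concatenation by juxtaposition and call the first candidate of a list its \emph{head}. Consider the election in which one half ranks $XY$ and the other ranks $YX$. By efficiency one of the two heads wins, and by anonymity it does not matter which half is which. We write $X\wins Y$ if the head of $X$ wins. Exactly one of $X\wins Y$ and $Y\wins X$ holds.

Call two types, possibly equal, \emph{$w$-adjacent} if some alliance contains both but does not contain $w$.

\begin{observation}\label{obs:step}
Let $X\wins Y$, where the head of $X$ has type $s$ and the head of $Y$ has type $w$. Take a new candidate whose type is $w$-adjacent to $s$, and insert it at the front of $X$, or anywhere in $Y$ after the head. Then the first list still wins.
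\end{observation}

Indeed, the alliance witnessing the adjacency still wins by ally-no-harm, and the head of $Y$ is not its member.

Let $u,v,w$ be the asteroidal triple, in any order. Let $K$ consist of $u$ and all types joined to $u$ by a chain avoiding both $v$ and $w$. Note that $K$ is symmetric in $v$ and $w$, and contains neither.

\begin{lemma}\label{lem:sweep}
Let $X\wins Y$, where the head of $X$ is a member of $K\cup\{v\}$ and the head of $Y$ has type $w$. There is a list $Z$ of members of $K$, which can be chosen to avoid any given finite set of candidates, such that
\[
HZX\wins Y'
\]
whenever $H$ is a nonempty list of candidates of type $v$, the list $Y'$ arises from $Y$ by inserting members of $K$ after its head, and $H,Z,X,Y'$ are disjoint.
\end{lemma}

\begin{proof}
Take a chain from $u$ to $v$ avoiding $w$. The first of its alliances that contains $v$ meets $K$, so $v$ is $w$-adjacent to a type in $K$. The set $K$ is connected under $w$-adjacency, and every type in $K\cup\{v\}$ is $w$-adjacent to itself. Let $s$ be the type of the head of $X$. There is then a sequence $s_1,\dots,s_j$ of types in $K$, visiting all of $K$, such that consecutive terms of $s,s_1,\dots,s_j,v$ are $w$-adjacent. Let $Z=z_j\cdots z_1$, where $z_i$ is a new candidate of type $s_i$.

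Put $z_1,\dots,z_j$ at the front of the first list, one at a time. Right after adding $z_i$, insert into the second list, one at a time, the still missing candidates of $Y'$ that have type $s_i$, in the places prescribed by $Y'$. Finally, put the candidates of $H$ at the front of the first list, from last to first. Observation~\ref{obs:step} applies to every insertion.
\end{proof}

\begin{lemma}\label{lem:cross}
Let $P,P',Q,R$ be disjoint nonempty lists whose candidates all have types $u,u,v,w$, respectively. Let $q$ be a further candidate of type $v$.
\begin{enumerate}
\item[(i)] If $P\wins Q$, then $R\wins P'$.
\item[(ii)] If $Q\wins R$, then $qQ\wins P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $P\wins Q$ and $P'\wins R$. Apply Lemma~\ref{lem:sweep} to the first relation, with $v$ and $w$ exchanged, to obtain $Z$. Apply it to the second relation to obtain $Z'$. Choose $Z$ and $Z'$ disjoint from each other and from the given lists. The two applications give
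\[
RZP\wins QZ'P' \qquad\text{and}\qquad QZ'P'\wins RZP,
\]
a contradiction.

(ii) Suppose that $Q\wins R$ and $P\wins qQ$. Apply Lemma~\ref{lem:sweep} to the first relation to obtain $Z$, and to the second, with $v$ and $w$ exchanged, to obtain $Z'$, again using new candidates. Then
\[
qZQ\wins RZ'P \qquad\text{and}\qquad RZ'P\wins qZQ,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pure}]
Let $a,b,c$ be the triple, and let $a_i,b_i,c_i$ be distinct candidates of these types. By symmetry, assume that $a_1\wins b_1$. We use Lemma~\ref{lem:cross} with four orderings of the triple.
\begin{itemize}
\item From $a_1\wins b_1$, part (ii) gives $a_2a_1\wins c_1$.
\item From $a_2a_1\wins c_1$, part (i) gives both $b_1\wins a_3$ and $b_2\wins a_3$.
\item From $b_2\wins a_3$, part (ii) gives $b_3b_2\wins c_1$.
\item From $b_1\wins a_3$, part (i) gives $c_1\wins b_3b_2$.
\end{itemize}
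The last two conclusions contradict each other.
\end{proof}

\subsection{Dictatorship}

The previous proof uses an evenly divided electorate. With independence of similar allies, the obstruction appears for any number of voters and takes a much stronger form.

Call a system \emph{irreducible} if every set $M\subseteq T$ with $1<|M|<|T|$ crosses some alliance. In other words, no proper group of types can be treated as a single unit.

\begin{theorem}\label{thm:dictator}
Let $\{a,b,c\}$ be an asteroidal triple, and let $f$ be an efficient rule satisfying ally-no-harm and independence of similar allies. Then
\begin{enumerate}
\item[(1)] some voter is a dictator on $\{a,b,c\}$;
\item[(2)] if the system is irreducible, this voter is a dictator on $T$.
\end{enumerate}
\end{theorem}

To \emph{replace} a candidate means to put a new candidate in the same position in every ranking.

\begin{lemma}\label{lem:move}
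Replacing a member of an alliance $A$ by another member of $A$ does not change whether $A$ wins. If $A$ loses, it does not change the winner. Consequently, if a chain from $s$ to $t$ avoids the winner's type, then replacing a candidate of type $s$ by one of type $t$ does not change the winner.
\end{lemma}

\begin{proof}
Consider the election containing both candidates, adjacent in every ranking. They are similar with respect to $A$, and deleting either one gives one of the two elections being compared. Independence of similar allies yields the first two claims. For the last claim, make one replacement for each alliance of the chain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dictator}(1)]
Consider elections among members of $\{a,b,c\}$. We first show:
\begin{quote}
$(*)$ If $x\neq y$ are candidates whose types differ from the winner's type, then the winner of $E-y$ does not have the type of $x$.
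\end{quote}
By Lemma~\ref{lem:move}, we may assume that $y$ has the type of $x$. Since the triple is asteroidal, some alliance contains this type but not the winner's type. That alliance loses in $E$, so by ally-no-harm it loses in $E-y$. This proves $(*)$.

Fix three candidates of types $a,b,c$. For each profile of rankings over them, the three two-candidate elections define a tournament. By $(*)$, the winner of the three-candidate election defeats both others in this tournament, so the tournament is a linear order. This order respects unanimous comparisons, and its verdict on a pair depends only on the voters' rankings of that pair. Arrow's theorem~\cite{Arrow} says that such a map from profiles of linear orders of three alternatives to linear orders always returns the ranking of one fixed voter.

Two such triples of candidates that share a pair yield the same voter, and any two triples are linked by changing one candidate at a time. Hence a single voter $d$ decides all elections between two candidates of different types in $\{a,b,c\}$.

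We show that $d$ is a dictator by induction on the number of candidates. The cases of one and two candidates are done. Let $E$ have at least three, and let $x$ be the top choice of $d$, say of type $a$. Suppose that the winner has another type, say $b$. Then every $y\ne x$ has type $b$, since otherwise $(*)$ would contradict the induction hypothesis for $E-y$.

Replace one such $y$ by a candidate $y'$ of type $c$. Now both $b$ and $c$ occur among the candidates other than $x$. The argument of the previous paragraph shows that neither of these types can win, so $x$ wins. Replacing $y'$ by $y$ along a chain that avoids $a$ shows that $x$ wins in $E$, a contradiction.
\end{proof}

For the second part, let $G$ be the graph whose vertices are the unordered pairs of distinct types, with an edge between $\{s,t\}$ and $\{s',t\}$ whenever some alliance contains $s$ and $s'$ but not $t$. The next proof adapts Gallai's argument for implication classes of graphs~\cite{Gallai}.

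\begin{lemma}\label{lem:connected}
If the system is irreducible, then $G$ is connected.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be a component of $G$, and let $M$ be the union of its pairs. These pairs form a connected graph on $M$. If an alliance $A$ crossed $M$, some $\{s,t\}\in\mathcal C$ would have $s\in A$ and $t\notin A$. Then $\{s',t\}\in\mathcal C$ for any $s'\in A\setminus M$, which is absurd. So $M=T$.

Fix a type $z$. Call $\{s,t\}\in\mathcal C$ \emph{free} if $z\notin\{s,t\}$ and neither $\{s,z\}$ nor $\{t,z\}$ is in $\mathcal C$. Suppose that an alliance $A$ gives an edge from a free pair $\{s,t\}$ to $\{s',t\}$. Then $z\notin A$, as otherwise $\{z,t\}\in\mathcal C$. Hence $s'\ne z$, and $\{s',z\}$ is adjacent to $\{s,z\}$, so $\{s',z\}\notin\mathcal C$. Thus $\{s',t\}$ is free as well. Since $z\in M$, not all pairs of $\mathcal C$ are free, so none is.

Therefore, a component containing one side of a triangle of types contains at least two sides. All three sides of every triangle thus lie in one component, and $G$ is connected.
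\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dictator}(2)]
Call an election \emph{bad} if the winner and the top choice of $d$ have different types, and call these two types its \emph{pair}.

Take a bad election with pair $\{s,t\}$, and an edge of $G$ to $\{s',t\}$ given by an alliance $A$. Replace every member of $A$ by a new candidate of type $s'$. By Lemma~\ref{lem:move}, if the winner had type $s$, then the new winner has type $s'$, and if the winner had type $t$, then the winner is unchanged. In both cases the new election is bad, with pair $\{s',t\}$. The number of types that occur does not increase, and it decreases if $A$ contains an occurring type other than $s$.

Suppose that bad elections exist, and choose one with the fewest occurring types. If a type $z$ outside its pair occurs, use Lemma~\ref{lem:connected} to follow a path in $G$ to a pair containing $z$. The first step whose alliance contains $z$ decreases the number of types, contradicting minimality. So only two types occur. Following a path to $\{a,b\}$ now gives a bad election among members of $\{a,b\}$, contradicting part~(1).
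\end{proof}

\section{Alliance-Aware Voting Rules}\label{sec:rules}

Throughout this section the system is one-dimensional. We fix an axis, a tie-breaking order of the potential candidates, and $g\in\{\text{Plurality},\text{Maximin}\}$. All scores are $g$-scores.

\subsection{The Descending Blocs Rules}

Our rules protect more sets than just the alliances.

\begin{definition}[Blocs]
The \emph{blocs} form the smallest family that contains all alliances and all singletons $\{t\}$, and that contains $B\cup B'$ and $B\setminus B'$ whenever it contains crossing sets $B$ and $B'$.
\end{definition}

Both operations preserve intervals. Hence every bloc is an interval, there are at most $|T|^2$ blocs, and they can be listed in polynomial time. Note that the union of two intersecting blocs is always a bloc.

A candidate is \emph{active} if no candidate dominates it. A type is \emph{active} if it has an active candidate. The \emph{strength} $\sigma(B)$ of a bloc is the highest score of an active member of $B$ against the set of active non-members, or $0$ if $B$ has no active member. Strength is monotone under inclusion and depends only on the active types in the bloc.

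\begin{definition}[DB-$g$]
Sort the blocs by decreasing strength. Among equally strong blocs, put first those whose leftmost type is further left, and order the remaining ties in any fixed way. Let $S$ be the set of active types. Go through the list, and replace $S$ by $S\cap B$ whenever the current bloc $B$ meets $S$. A single type remains. Among its active candidates, elect the one with the highest score against all other active candidates, using the tie-breaking order if necessary.
\end{definition}

\begin{example}
Consider Crosswick without the Shopkeepers, and identify each candidate with his or her type. The axis is Ann, Ben, Cleo. For both choices of $g$, the strengths are $100$ for the set of all three, $75$ for $\{\text{Ann},\text{Ben}\}$, $60$ for $\{\text{Ben},\text{Cleo}\}$, and $40,35,25$ for the singletons. The second bloc eliminates Cleo and the third eliminates Ann. Ben is elected, although standard Plurality and Maximin both elect Ann.
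\end{example}

\subsection{Axiomatic Properties}

We say that a rule \emph{extends} $g$ if it elects a candidate of highest standard $g$-score whenever no two candidates have equal types or types joined by a chain.

\begin{theorem}\label{thm:rule}
DB-$g$ is anonymous, efficient and computable in polynomial time. Moreover, it
\begin{enumerate}
\item[(1)] satisfies ally-no-harm and alliance monotonicity;
\item[(2)] is monotone;
\item[(3)] is independent of similar allies;
\item[(4)] extends $g$;
\item[(5)] is majority-consistent, and is Condorcet-consistent for $g=\text{Maximin}$.
\end{enumerate}
\end{theorem}

For disjoint blocs $A$ and $B$, let $m(A,B)$ be the greatest strength of a bloc that contains $A$ and is disjoint from $B$. Say that $A$ \emph{beats} $B$ if $m(A,B)>m(B,A)$, or if these numbers are equal and $A$ lies to the left of $B$. We identify a type with its singleton.

If $s$ lies to the left of $t$, then every bloc containing $s$ but not $t$ starts further left than every bloc containing $t$ but not $s$. So a type beats another exactly when the first listed bloc that separates them contains the former. Beating is therefore a lexicographic order on types, and the winning type is the active type that beats all other active types.

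\begin{lemma}\label{lem:bloc}
Let $A$ be a bloc.
\begin{enumerate}
\item[(i)] $A$ wins if and only if it contains an active type and beats every active type outside $A$.
\item[(ii)] Whether $A$ wins, and the winning type if $A$ loses, depend only on the set of active types outside $A$, on whether $A$ contains an active type, and on the strengths of the blocs that contain $A$ or are disjoint from $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s\in A$ and $t\notin A$ be active. If a bloc $B$ contains $s$ but not $t$, then $A\cup B$ is a bloc that does not contain $t$ and is at least as strong. Hence $m(s,t)=m(A,t)$. Clearly $m(t,s)\ge m(t,A)$.

Equality holds if $s$ is the active type of $A$ nearest to $t$. Indeed, a bloc $B$ containing $t$ but not $s$ is an interval on the same side of $s$ as $t$, so it contains no active type of $A$. It either crosses $A$ or is disjoint from $A$. Thus $B\setminus A$ is a bloc that contains $t$ and has the same strength as $B$.

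It follows that, when $A$ contains an active type, \emph{some active type of $A$ beats $t$ if and only if $A$ beats $t$}. This gives (i).

For (ii), let $t,t'\notin A$. If a bloc containing $t$ but not $t'$ meets $A$, its union with $A$ is a bloc that still does not contain $t'$. So $m(t,t')$ is attained by a bloc that contains $A$ or is disjoint from it. The same holds for $m(A,t)$ and $m(t,A)$ by definition. The listed data therefore determine, for each active $t\notin A$, whether $t$ beats all other active types.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rule}]
Anonymity, efficiency and the running time are clear from the definition. Below, $P$ and $P'$ are the sets of active candidates in two elections $E$ and $E'$, and primes refer to $E'$.

(1) Let $E'$ arise from $E$ by adding a candidate $c$, or by raising $c$. A candidate other than $c$ who is dominated in $E$ is also dominated in $E'$, so $P'\setminus\{c\}\subseteq P$. If $x\in P\setminus P'$, then $x$ is dominated in $E'$ by some active candidate, which can only be $c$. For $x\in P$, put $\hat x=x$ if $x\in P'$, and $\hat x=c$ otherwise. Then $\hat x\in P'$, and for every $y\in P'\setminus\{c,x\}$,
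\begin{equation}\label{eq:promote}
N(x,y)\subseteq N'(\hat x,y),\qquad\text{equivalently}\qquad N'(y,\hat x)\subseteq N(y,x).
\end{equation}

Suppose that $c$ is a member of a bloc $B$. For each member $x\in P$ of $B$, the candidate $\hat x$ is also a member, and every non-member in $P'$ lies in $P\setminus\{c\}$. By \eqref{eq:promote} and Observation~\ref{obs:score}, we get $\sigma'(B)\ge\sigma(B)$.

Suppose that $c$ is not a member of $B$. Every member $y\in P'$ of $B$ lies in $P\setminus\{c\}$, and for each non-member $x\in P$ the candidate $\hat x$ is a non-member. In the same way we get $\sigma'(B)\le\sigma(B)$.

Now let $A$ be any bloc that has $c$ as a member and wins in $E$, with winner $x$. Then $\hat x$ is an active member of $A$ in $E'$. Every type $t\notin A$ that is active in $E'$ is active in $E$, and satisfies $m'(A,t)\ge m(A,t)$ and $m'(t,A)\le m(t,A)$. By Lemma~\ref{lem:bloc}(i), $A$ wins in $E'$.

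(2) Suppose that the winner $c$ is raised. It remains active, and its type still wins by the argument above, since singletons are blocs. By \eqref{eq:promote} and Observation~\ref{obs:score}, the score of $c$ against the other active candidates does not decrease, and the corresponding score of any $y\in P'\setminus\{c\}$ does not increase. So $c$ is elected.

(3) Let $c,c'$ be similar with respect to $A$, and let $E'=E-c$. For each non-member $y$ of $A$ we have $N(c,y)=N(c',y)$. Hence the active non-members are the same in both elections.

We claim that each active member $x$ of $A$ in either election has a \emph{match} in the other: an active member $\tilde x$ of $A$ with $N(x,y)\subseteq N(\tilde x,y)$ for all non-members $y$. There are three cases.
\begin{itemize}
\item If $x\in P\cap P'$, take $\tilde x=x$.
\item If $x\in P'\setminus P$, then in $E$ it is dominated by an active candidate, which must be $c$. Take $\tilde x=c$.
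\item If $x\in P\setminus P'$, then $x=c$. Take a candidate $\tilde x\in P'$ that equals or dominates $c'$. It is a member of $A$, since a non-member dominating $c'$ would dominate $c$.
\end{itemize}
In particular, $A$ has an active member in both elections or in neither. Apply Observation~\ref{obs:score} to the matches, in both directions. It shows that every bloc containing $A$, and every bloc disjoint from $A$, has the same strength in $E$ and $E'$. It also shows that each active non-member has the same score against the other active candidates. By Lemma~\ref{lem:bloc}(ii), $A$ wins in both elections or in neither, and in the latter case the same candidate is elected.

(4) Any two distinct types in a bloc are joined by a chain. So in the elections in question each bloc has at most one candidate, and DB-$g$ maximizes the score against the other active candidates. For an active $x$ this is the standard score: a dominated opponent $y$ is dominated by an active $y'$, and either $y'=x$ or $N(x,y')\subseteq N(x,y)$. Dominated candidates have standard score $0$.

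(5) Let $x$ be ranked first by a majority or, for Maximin, let $x$ be a Condorcet winner. Then $x$ is active and scores more than $n/2$ against any set. Any other candidate scores less than $n/2$ against a set containing $x$. So the type of $x$ beats all other active types, and $x$ is elected within it.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. Table~\ref{tab:overview} summarizes the results. Making every interval an alliance gives the following consequence for strategic candidacy.

\begin{corollary}
Place finitely many potential candidates at distinct points of a line. There is an anonymous, efficient, monotone and Condorcet-consistent rule, defined for all voters' preferences, with the following property. A candidate who ranks himself or herself first, and whose preferences are single-peaked on the line, never gains by withdrawing.
\end{corollary}

\begin{proof}
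Give each candidate a separate type, let all intervals be alliances, and use DB-Maximin. By ally-no-harm, $f(E)$ lies in the closed interval between $c$ and $f(E-c)$. So $c$ weakly prefers $f(E)$ to $f(E-c)$.
\end{proof}

\begin{table}[t]
\centering
\small
\begin{tabular}{lll}
\toprule
System & Efficiency and ally-no-harm & Also ind.\ of similar allies\\
\midrule
One-dimensional & DB-Plurality, DB-Maximin & the same rules\\
Any other & no anonymous rule ($n$ even) & dictator on three types\\
Other and irreducible & no anonymous rule ($n$ even) & dictator on all types\\
\bottomrule
\end{tabular}
\caption{Which alliance systems can be protected from spoilers.}\label{tab:overview}
\end{table}

\section{Summary and Discussion}\label{sec:discussion}

Overlapping alliances can be protected from spoilers exactly when they fit on one axis. In that case the protection is compatible with Condorcet consistency, monotonicity and efficient computation. We close by examining two of our assumptions and by extending the result to committees.

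\subsection{The Role of the Assumptions}

Theorem~\ref{thm:pure} needs an even number of voters, and Theorem~\ref{thm:dictator} needs independence of similar allies.

\begin{example}\label{ex:square}
Let the types be the four combinations of positions on two binary issues, and let the alliances be the four sides of these issues. Any three types form an asteroidal triple. For odd $n$, choose on each issue the side containing a majority of the voters' top choices. The two majorities share a voter, so some top choice lies on both chosen sides. Elect the first such candidate in a fixed order. This rule is anonymous and efficient. It satisfies ally-no-harm, because a new member of a side can only increase that side's number of top choices.
\end{example}

\emph{Resistance to alliance-splitting}~\cite{PS} requires that splitting a losing alliance in two does not change the winner. We did not impose it, because two crossing alliances already suffice for a conflict.

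\begin{example}\label{ex:split}
Take types $s,t,u,z$ and alliances $\{s,t\}$ and $\{t,u\}$. Use the Crosswick ballots, giving Cleo type $s$, Ben type $u$ and Ann type $z$. Consider a rule that extends Plurality or Maximin and satisfies ally-no-harm and independence of similar allies.

Ann cannot win. Otherwise, by Lemma~\ref{lem:move}, she would still win after Ben is replaced by a candidate of type $t$, and that candidate would be a spoiler for $\{s,t\}$. So Ben or Cleo wins, and one of the two alliances loses. Splitting that alliance into singletons leaves no two candidates joined by a chain, so Ann is elected. The split has changed the winner.
\end{example}

\subsection{Extension: Committees}

Fix $k\ge1$. A \emph{committee rule} selects $k$ candidates from each election that has at least $k$. It is \emph{efficient} if every candidate who dominates a selected candidate is also selected. It satisfies \emph{ally-no-harm} if adding a member of an alliance never decreases the number of seats held by that alliance. It is \emph{proportional for alliances} if, for each integer $\ell\geq 1$, an alliance receives at least $\ell$ seats whenever at least $\ell n/k$ voters each rank at least $\ell$ of its members above all non-members.

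\begin{theorem}\label{thm:committee}
Let $k\ge1$. If the system is one-dimensional, then for every $n$ there is an anonymous and efficient committee rule that satisfies ally-no-harm and is proportional for alliances. If the system is not one-dimensional and $n$ is even, then no anonymous and efficient committee rule satisfies ally-no-harm.
\end{theorem}

\begin{proof}
For the negative part, suppose that such a rule exists. Reserve $k-1$ candidates. Given an election among the other potential candidates, put the reserved ones at the top of every ranking, in a fixed order. By efficiency, the committee consists of the reserved candidates and one more, who is undominated in the original election. Returning that candidate is a single-winner rule that contradicts Theorem~\ref{thm:pure}.

For the positive part, we combine simultaneous eating~\cite{BM} with systematic rounding~\cite{Grimmett}. Treat each candidate as one unit of food. From time $0$ to time $k/n$, each voter eats, at unit speed, his or her favorite candidate that is not yet exhausted. Let $p_y\in[0,1]$ be the amount eaten of $y$, so that $\sum_y p_y=k$. Order the candidates $y_1,y_2,\dots$ along the axis, with a fixed order within each type. Put $S_j=\frac12+p_{y_1}+\dots+p_{y_j}$, and select $y_j$ if $\lfloor S_j\rfloor>\lfloor S_{j-1}\rfloor$.

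This anonymous rule selects exactly $k$ candidates, including all with $p_y=1$ and none with $p_y=0$. It is efficient, since $p_y>0$ implies that all candidates dominating $y$ are exhausted. Let $\lambda$ and $\rho$ be the total amounts eaten to the left and to the right of an alliance $A$. Then $A$ receives
\begin{equation}\label{eq:seats}
\bigl\lfloor \tfrac12+k-\rho\bigr\rfloor-\bigl\lfloor \tfrac12+\lambda\bigr\rfloor\ \ge\ \lfloor k-\rho-\lambda\rfloor
\end{equation}
seats. Consider $\ell n/k$ or more voters as in the definition of proportionality. Either they eat members of $A$ throughout, or at least $\ell$ members are exhausted. In both cases $k-\rho-\lambda\ge\ell$, so the rule is proportional for alliances.

Finally, let $E'$ arise from $E$ by adding a member $c$ of $A$. We use the familiar fact that $p'_y\le p_y$ for all $y\ne c$, and include its proof. Suppose that at some time a candidate $y\ne c$ is exhausted in $E'$ but not in $E$, and take the first such time. At each earlier moment, every voter eating $y$ in $E'$ also eats $y$ in $E$. So $y$ is exhausted in $E$ as well, a contradiction. It follows that for each $y\ne c$, either $p_y=1$, or every voter eating $y$ in $E'$ eats it at the same moment in $E$. Hence $p'_y\le p_y$. Neither $\lambda$ nor $\rho$ increases, so the left-hand side of \eqref{eq:seats} does not decrease.
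\end{proof}

Two questions remain open. First, which systems other than the one in Example~\ref{ex:square} escape Theorem~\ref{thm:pure} when the number of voters is odd? Second, can the proportionality guarantee in Theorem~\ref{thm:committee} be extended to voters who support an arbitrary set of candidates rather than an alliance?

\end{document}
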